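\documentclass[12pt]{amsart}
\usepackage[textwidth=420pt,marginratio=1:1]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand\O{\mathcal O}
\renewcommand\L{\mathcal L}
\newcommand\I{\mathcal I}
\newcommand\cZ{\mathcal Z}
\newcommand\PP{\mathbb P}
\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\ba{{\boldsymbol\alpha}}
\newcommand\bn{{\mathbf n}}
\newcommand\mm{{\mathbf m}}
\newcommand\ep{\epsilon}
\newcommand\sF{\mathsf F}
\newcommand\sJ{\mathsf J}
\newcommand\sM{\mathsf M}
\newcommand\sN{\mathsf N}
\newcommand\sT{\mathsf T}
\newcommand\pt{\mathsf p}
\newcommand\PT{\mathsf{PT}}
\newcommand\Pic{\operatorname{Pic}}
\newcommand\rk{\operatorname{rank}}
\newcommand\ext{\mathcal E\!xt}
\begin{document}
\title[Reduced stable pairs on local surfaces]{Reduced stable pairs on local surfaces: calculation of all components}
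\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the full 3-fold reduced residue stable pair theory of $K_S$, for every projective surface $S$ and every curve class. Kool and Thomas calculated the contribution of the pairs lying in $S$ and found it to be topological. We add all of the thickened components. The answer involves Hilbert schemes of curves on $S$ and one universal series, which we evaluate from the spectrum of an explicit operator.

When $S$ is minimal of general type with $p_g>0$, the reduced invariants are topological up to a correction from curves of low degree. The correction is really there: on a sextic surface we find two very ample classes which are exchanged by a diffeomorphism fixing $K_S$ but have different invariants.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $S$ be a smooth connected complex projective surface with canonical class $K$ and geometric genus $p_g$, and let $X$ be the total space of $K_S$. For a class $\beta\in H^2(S,\Z)$ of type $(1,1)$ put
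$$
\rho(\beta):=\rk\Big(H^1(T_S)\xrightarrow{\ \cup\beta\ }H^2(\O_S)\Big).
$$
The ordinary stable pair invariants of $X$ in class $\beta$ are zero once $\rho(\beta)>0$. Under the condition
\begin{equation}\label{cup}
\rho(\beta)=p_g,
\end{equation}
Kool and Thomas \cite{KT1} defined \emph{reduced residue} invariants of $X$. These are integrals over the locus of stable pairs fixed by the scaling action of $T=\C^*$.

The main theorems of \cite{KT2} concern one part of this locus, the pairs which lie scheme-theoretically in $S$. If every line bundle in class $\beta$ has vanishing $H^2$, their contribution with a given number of point insertions is a universal function of
\begin{equation}\label{nos}
b_1(S),\ \ \beta^2,\ \ \beta.K,\ \ K^2,\ \ c_2(S),\ \
\big\{\Lambda^i[\beta]\wedge\Lambda^j[K]\wedge\Lambda^k[1]\big\}_{2i+2j+4k=b_1(S)}.
\end{equation}
Here $[\beta],[K]\in\Lambda^2H^1(S)^*$ and $[1]\in\Lambda^4H^1(S)^*$ are given by cup product. This determines the invariants of $X$ in special situations, such as when $\beta$ is irreducible or there are very many point insertions \cite[Section 5]{KT2}. In general there are further fixed pairs, thickened out of $S$.

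Later work has mostly followed two lines. In the non-reduced theory, Kool \cite{Ko} expressed the surface contribution through Seiberg-Witten invariants, and Kool and Thomas \cite{KT3} evaluated one thickened component. Gholampour, Sheshmani and Yau \cite{GSY} and Gholampour and Thomas \cite{GT} described the virtual cycles of the relevant nested Hilbert schemes, and also reduced cycles under an $H^2$-vanishing hypothesis; see \cite{DG} for recent refinements. In the reduced 3-fold theory, thickened pairs have been treated when $K_S$ is trivial, by Pandharipande and Thomas \cite{PT2} and by Oberdieck and Pandharipande \cite{ObP}.

In this paper we calculate every component, for every $S$ and $\beta$. We do not even need \eqref{cup}: in Section \ref{zero} we define a reduced cycle by discarding exactly $\rho(\beta)$ trivial obstructions. This is the ordinary virtual cycle if $\rho(\beta)=0$, and the cycle of \cite{KT1} if \eqref{cup} holds. For $\gamma_i\in H^*(S,\Q)$, with insertions $\tau(\gamma_i)$ as in \cite{KT1} and equivariant parameter $t$, set
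$$
\PT_\beta(\gamma_1\ldots\gamma_l):=\sum_\chi q^\chi\int_{[P_\chi(X,\beta)^T]^{red}}\frac{\tau(\gamma_1)\cdots\tau(\gamma_l)}{e(N^{vir})}\,.
$$

A \emph{decomposition} of $\beta$ is a sequence $\ba=(\alpha_1,\alpha_2,\ldots)$ of effective or zero classes with $\sum k\alpha_k=\beta$. Always $\sum\rho(\alpha_k)\ge\rho(\beta)$, and we call $\ba$ \emph{additive} if equality holds. Let $H_\alpha$ be the Hilbert scheme of divisors in class $\alpha$; it carries its own cycle $[H_\alpha]^{red}$, reduced by $\rho(\alpha)$. The product $H_\ba=\prod H_{\alpha_k}$ parametrises the $T$-fixed Cohen-Macaulay curves in $X$ obtained by giving the $k$th divisor thickness $k$. They have holomorphic Euler characteristic
\begin{equation}\label{chi}
\chi_\ba=-\frac12\sum_{k,l}\min(k,l)\,\alpha_k.\alpha_l-\frac12\sum_kk^2\,\alpha_k.K
\end{equation}
and an explicit virtual normal bundle $N^{vir}_\ba$, written down in Section \ref{vnb}. Let $x_k\in H^2(S\times H_\ba)$ be the class of the $k$th universal divisor, and let $\pi$ denote projection along $S$.

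\begin{theorem}\label{1}
There are universal forms $\phi_j(x_1,x_2,\ldots;c_1,c_2)$, homogeneous of degree $j\ge1$ (where $\deg c_2=2$) with coefficients in $q\Q[[q]]$, such that for all $S$, $\beta$ and $\gamma_i$,
$$
\PT_\beta(\gamma_1\ldots\gamma_l)=\sum_{\ba}q^{\chi_\ba}\!\int_{\prod[H_{\alpha_k}]^{red}}
\frac{\exp\big(\sum_{j\ge2}t^{2-j}\pi_*\phi_j\big)}{e(N^{vir}_\ba)}\prod_{i=1}^l\pi_*\Big(\gamma_i\sum_kkx_k\Big).
$$
The sum is over the additive decompositions of $\beta$, and $c_i=c_i(S)$.
\end{theorem}

Under \eqref{cup}, the term $\ba=(\beta,0,\ldots)$ is the invariant of \cite{KT2}. There the universal polynomials come from a recursion, one power of $q$ at a time. We evaluate the $\phi_j$ as exact functions of $q$. Clearly they are only needed modulo $c_2^2$.

Put $Q=-q$ and $\omega_k=\frac{k^2}2\frac{Q^k+1}{Q^k-1}$. On polynomials in $p_1,p_2,\ldots$, with $\partial_k=\partial/\partial p_k$, consider the operator of Okounkov and Pandharipande \cite{OP},
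$$
\sM=\sum_k\omega_kp_k\partial_k+\frac12\sum_{a,b}\Big(\ep(1-\ep)(a+b)\,p_ap_b\partial_{a+b}-ab\,p_{a+b}\partial_a\partial_b\Big).
$$
It preserves the grading with $\deg p_k=k$. At $\ep=0$ it is triangular, with an eigenvalue $\sum m_k\omega_k$ for each partition $\mu=(1^{m_1}2^{m_2}\ldots)$. These are distinct, since the poles of the $\omega_k$ show them to be linearly independent over $\Q$. So they lift uniquely to eigenvalues $E_\mu\in\Q(q)[[\ep]]$. Define $w_\mu\in\Q(q)[[\ep]]$ by asking that, for all $l\ge0$, the coefficient of $p_1^d$ in $\sM^lp_1^d$ be $\sum_{|\mu|=d}w_\mu E_\mu^l$. Write $\mm=(m_1,m_2,\ldots)$.

\begin{theorem}\label{2}
\emph{(i)} The series $E_\mu,w_\mu$ are regular at $q=0$, where $w_\mu\ne0$. The $\phi_j$ are determined modulo $c_2^2$ by
\begin{align}
E_\mu&=E_\mu|_{q=0}+\sum_j\ep^{j-1}q\partial_q\,\phi_j(\mm;1,0),\label{E}\\
w_\mu&=w_\mu|_{q=0}\cdot\exp\Big(2\sum_j\ep^{j-2}\big(\partial_{c_1}+\partial_{c_2}+(2-j)\ep\big)\phi_j(\mm;1,0)\Big).\label{w}
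\end{align}
\emph{(ii)} With $G_{ab}=\frac1{ab}\big(a-(a+b)Q^b+bQ^{a+b}\big)\big(b-(a+b)Q^a+aQ^{a+b}\big)$,
\begin{align*}
\phi_2={}&\sum_ax_a(x_a-c_1)\log(1-Q^a)+\sum_{a<b}x_ax_b\log G_{ab}\\
&-\frac12\sum_{a,b}x_{a+b}(x_a+x_b+c_1)\log G_{ab}.
\end{align*}
\emph{(iii)} For $j\ge3$ the coefficients of $\phi_j$ modulo $c_2^2$ are rational functions of $q$, invariant under $q\leftrightarrow q^{-1}$. So is each separate summand in Theorem \ref{1}.
\end{theorem}

We can now decide whether the conclusion of \cite{KT2} extends from $S$ to $X$. Choose a nef class $A$, and call $\alpha$ \emph{large} if $\alpha.A>K.A$. Split the sum in Theorem \ref{1} as
$$
\PT_\beta=\PT^{top}_\beta+\PT^{low}_\beta,
$$
where $\PT^{top}_\beta$ collects the $\ba$ with a large entry. Thus $\PT_\beta^{low}=0$ unless $\beta$ is a sum of curves of degree at most $K.A$.

\begin{theorem}\label{3}
Suppose that $p_g>0$ and $\beta$ satisfies \eqref{cup}. Then $\PT_\beta^{top}(\gamma_1\ldots\gamma_l)$ depends only on the ring $H^*(S,\Z)$ with the complex orientations of $H^1$ and $H^4$, the classes $\beta,K,A,\gamma_i$, and the Seiberg-Witten invariants of $S$.

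If moreover $S$ is minimal of general type and $A=K$, then $\PT^{top}_\beta([pt]^l)$ is a universal function of $l$, the numbers \eqref{nos}, and the numbers
\begin{equation}\label{div}
\#\{\alpha\in H^2(S,\Z):d\alpha=\beta-jK\},\qquad d\ge1,\ j\ge0.
\end{equation}
\end{theorem}

No amount of ampleness of $\beta$ removes the correction $\PT_\beta^{low}$.

\begin{theorem}\label{4}
There is a smooth sextic surface $S\subset\PP^3$ containing a curve $C$ such that, for every $n\ge2$, the classes
$$
\beta_+=nK+C,\qquad\beta_-=(n+1)K-C
$$
satisfy \eqref{cup}, their line bundles have vanishing $H^2$, and they are exchanged by an orientation-preserving diffeomorphism of $S$ fixing $K$. However $\PT_{\beta_+}\ne\PT_{\beta_-}$ (with no insertions).
\end{theorem}

The MNOP conjecture predicts parallel statements for the reduced Gromov-Witten theory of $X$; we do not prove these.

Our methods owe much to earlier work. Turning complexes into vector bundles on an affine bundle, and the class $V_i$ below, come from \cite{GT}; the non-reduced case of Proposition \ref{cycle} is essentially proved there. Killing components by counting trivial pieces of the obstruction theory is the strategy of \cite{PT2,ObP}. The universality argument is that of \cite{EGL,GNY}, and the splitting of local curve invariants by partitions is studied in \cite{Mo,Sch}.

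\section{The fixed locus as a zero locus}\label{zero}

In this section and the next, $X$ may be the total space of any line bundle $N$ on $S$. Let $\mathfrak t$ be the weight 1 representation of $T$ and $\sN=N\otimes\mathfrak t$. We omit pullbacks from the notation. Duals and products of K-theory classes are derived.

Choose $r$ so that $\alpha_k=0$ for $k>r$ in each of the finitely many decompositions of $\beta$. For $\bn=(n_1,\ldots,n_r)$ let $S^{[\bn]}=\prod S^{[n_i]}$. On $S\times H_\ba\times S^{[\bn]}$ we have the line bundles $\L_k$ of the universal divisors, and the ideal sheaves $\I_i$ of the universal subschemes $\cZ_i$. Put $n_{r+1}=0$, $\I_{r+1}=\sJ_{r+1}=\O$ and
\begin{equation}\label{F}
\sJ_i=\I_i\otimes\L_i\otimes\cdots\otimes\L_r,\qquad\sF=\sum_{i=1}^r(1-\sJ_i^\vee)\,\sN^{1-i}.
\end{equation}
Write $\sF_0$ for the same class with each $\I_i$ replaced by $\O$, and $\chi_\ba$ for its holomorphic Euler characteristic on $S$. For $N=K_S$, Riemann-Roch gives \eqref{chi}. The following description is well known (compare \cite{GT}), but we will need its scheme structure.

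\begin{proposition}\label{fix}
The scheme $P_\chi(X,\beta)^T$ is the disjoint union of the closed subschemes
$$
P_{\ba,\bn}=\big\{(D_i,Z_i)_{i=1}^r:\ I_{Z_{i+1}}(-D_i)\subset I_{Z_i}\text{ for all }i\big\}\ \subset\ H_\ba\times S^{[\bn]},
$$
over decompositions $\ba$ and vectors $\bn$ with $\chi_\ba+\sum n_i=\chi$. The K-theory class of the universal sheaf is the pushforward of $\sF$ from the zero section.
\end{proposition}

\begin{proof}
We work with families over an arbitrary base. A $T$-fixed family of pairs is an equivariant sheaf with an invariant section. Push it down to $S$ and split it into weight spaces, as $\bigoplus F_i\otimes\sN^{1-i}$. The $F_i$ are flat families of pure sheaves, the module structure gives maps $F_i\to F_{i+1}$, and the section lands in $F_1$. The cokernel is fibrewise finite exactly when $F_i=0$ for $i\le0$ and each $\O\to F_i$, $i\ge1$, is a (possibly zero) stable pair. So the fixed locus parametrises chains $\O\to F_1\to\cdots\to F_r$ of stable pairs on $S$.

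The functor $F\mapsto F^D=\ext^1(F,\O)$ is a duality on flat families of pure 1-dimensional sheaves on $S$. It turns a section of $F_i$ into an extension
$$
0\to\O\to J_i\to F_i^D\to0.
$$
By \cite[Appendix B]{PT1}, a family of stable pairs on $S$ is equivalent to a relative divisor $C_i$ with a finite flat subscheme $Z_i\subset C_i$, through $F_i=\mathcal Hom(I_{Z_i\subset C_i},\O_{C_i})$. In these terms $J_i=I_{Z_i}(C_i)$ with its canonical section, and $[F_i]=1-J_i^\vee$.

As $\mathcal Hom(F_{i+1}^D,\O)=0$, maps of pairs $F_i\to F_{i+1}$ correspond bijectively to maps $J_{i+1}\to J_i$ which are the identity on $\O$. Such a map extends uniquely to $\O(C_{i+1})\to\O(C_i)$, because $\ext^{\le1}(\O_{Z_{i+1}},\O)=0$. The extension respects the canonical sections, so it is the equation of a relative effective divisor $D_i=C_i-C_{i+1}$. It carries $J_{i+1}$ into $J_i$ if and only if $I_{Z_{i+1}}(-D_i)\subset I_{Z_i}$. Conversely these inclusions, with $C_i=D_i+\cdots+D_r$, imply $Z_i\subset C_i$. Finally $\beta=\sum[C_i]=\sum k[D_k]$.
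\end{proof}

\subsection{Virtual tangent and normal bundles}\label{vnb}
The virtual tangent space at a pair $(F,s)$ is $R\Gamma(F)+R\mathrm{Hom}_X(F,\O_X)-R\mathrm{Hom}_X(F,F)$. By the Koszul resolution of the zero section, the virtual tangent bundle is therefore $R\pi_*\sT$, where
$$
\sT=\sF-\sF^\vee\sN-(1-\sN)\,\sF^\vee\sF.
$$
Define $\sT_0$ in the same way from $\sF_0$. Then
$$
N^{vir}=N^{vir}_\ba+N^{vir}_\bn,
$$
where the two terms are the parts of $R\pi_*\sT_0$ and $R\pi_*(\sT-\sT_0)$ of nonzero $T$-weight. With $F_i=1-\sJ_i^\vee$, the weight zero part of $\sT$ is
$$
F_1+\sum_iF_i^\vee(F_{i+1}-F_i)=\sum_i(\sJ_{i+1}^\vee\sJ_i-\sJ_i^\vee\sJ_i).
$$
Since $T_{S^{[n_i]}}=R\pi_*(1-\I_i^\vee\I_i)$, the fixed obstruction theory of $P_{\ba,\bn}$ has tangent class
\begin{equation}\label{Tfix}
\sum_{i=1}^r\big(R\pi_*(\L_i-1)+T_{S^{[n_i]}}-V_i\big),\qquad V_i:=R\pi_*\big(\L_i(1-\I_{i+1}^\vee\I_i)\big).
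\end{equation}

\subsection{Reduced cycles}
Let $M$ be a projective scheme with a perfect obstruction theory whose tangent class $T^{vir}$ has rank $v$. Embed $M$ in a smooth variety $\mathcal A$ and set
$$
[M]^{(e)}:=\Big\{\frac{c(T_{\mathcal A})}{c(T^{vir})}\cap s(M,\mathcal A)\Big\}_{v+e}\in H_{2(v+e)}(M).
$$
This does not depend on $\mathcal A$ \cite[Example 4.2.6]{Ful}. Siebert's formula \cite{Si} says that $[M]^{(0)}$ is the virtual cycle. It follows that any perfect obstruction theory on $M$ with tangent class $T^{vir}+\O^{e}$ has virtual cycle $[M]^{(e)}$. We define
$$
[P_{\ba,\bn}]^{red}:=[P_{\ba,\bn}]^{(\rho(\beta))},\qquad[H_\alpha]^{red}:=[H_\alpha]^{(\rho(\alpha))},
$$
using \eqref{Tfix} and the standard tangent class $R\pi_*(\L-1)$ of $H_\alpha$. The reduced obstruction theory of \cite{KT1} differs from the ordinary one by the trivial bundle $H^2(\O_S)$ of weight zero. So under \eqref{cup} our $\PT_\beta$ is the series of their invariants.

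Call $e$ \emph{admissible} for $\alpha$ if some subspace $W\subset H^2(\O_S)$ of codimension $e$ maps onto $H^2(\O(D))$ for every $D\in H_\alpha$. In the exact sequence
\begin{equation}\label{semi}
H^1(\O_D(D))\to H^2(\O_S)\to H^2(\O(D))\to0
\end{equation}
the first arrow is the semiregularity map. Its composition with $H^1(T_S)\to H^1(\O_D(D))$ is $\cup\alpha$; see \cite[Section 1]{KT1}. Taking $W$ complementary to the image of $\cup\alpha$, we see that $\rho(\alpha)$ is always admissible.

\begin{proposition}\label{cycle}
Let $e_k$ be admissible for $\alpha_k$, and $e=\sum e_k$. Then $[P_{\ba,\bn}]^{(e')}=0$ for $e'<e$, while the pushforward of $[P_{\ba,\bn}]^{(e)}$ to $H_\ba\times S^{[\bn]}$ is
$$
\prod_ic_{n_i+n_{i+1}}(V_i)\ \cap\ \Big(\prod_k[H_{\alpha_k}]^{(e_k)}\times[S^{[\bn]}]\Big).
$$
\end{proposition}

We first deal with the nesting conditions, following the idea of \cite{GT}.

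\begin{lemma}\label{bundle}
Let $U$ be affine, let $\cZ,\cZ'\subset S\times U$ be finite and flat over $U$ of lengths $n,n'$ with ideals $\I,\I'$, and let $\L$ be a line bundle on $S\times U$. Then $R\pi_*\big(\L(1-\I'^\vee\I)\big)$ is the class of a vector bundle $V$ of rank $n+n'$. Given a closed subscheme $U'\subset U$ and a section $s$ of $\L$ over $S\times U'$, the locus in $U'$ where $s\I'\subset\I\otimes\L$ is cut out by a section of $V$.
\end{lemma}

\begin{proof}
The ideal $\I'$ has a 2-term locally free resolution and $\cZ$ is finite and flat over $U$. Hence $R\pi_*(\I'^\vee\otimes\L|_\cZ)$ is represented by a map of vector bundles $d\colon A^0\to A^1$, of virtual rank $n$. Its cokernel is $\pi_*\big(\ext^2(\O_{\cZ'},\L)\otimes\O_\cZ\big)$. This is a quotient of the rank $n'$ bundle $A'=\pi_*\ext^2(\O_{\cZ'},\L)$, whose class is $R\pi_*\big(\L(1-\I'^\vee)\big)$. As $U$ is affine the quotient map lifts to $A'\to A^1$. The kernel $V$ of the surjection $A^0\oplus A'\to A^1$ has the required class.

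Over $U'$ the composition $\I'\xrightarrow{s}\L\to\L|_\cZ$ is a section $\sigma$ of $A^0$ with $d\sigma=0$, compatibly with base change. So $(\sigma,0)$ is a section of $V|_{U'}$ with the right zero scheme. It extends to $U$.
\end{proof}

The proof works for quasi-projective $S$. If a torus acts on $S$ and on all the data, and trivially on $U$, then each choice can be made equivariantly.

\begin{proof}[Proof of Proposition \ref{cycle}]
Consider first one class $\alpha=\alpha_k$. Let $\mathcal P$ be a Poincar\'e bundle on $S\times\Pic_\alpha(S)$, and represent $R\pi_*\mathcal P$ by vector bundles $A^0\to A^1\to A^2$. In the bundle of lines $\PP_k=\PP(A^0)$, the scheme $H_\alpha$ is the zero locus of the tautological section $\sigma$ of $A^1(1)$, which maps to zero in $A^2(1)$. The bundle $\L_k$ extends to $S\times\PP_k$ as $\mathcal P(1)$.

By Jouanolou's trick there is an affine bundle $\widetilde\PP_k\to\PP_k$ with affine total space. A tilde will denote preimages in such bundles. Pullback to them is an isomorphism on Borel-Moore homology, up to a shift. By admissibility, $W\otimes\O$ surjects over $H_\alpha$ onto $R^2\pi_*\L_k$, the cokernel of $A^1(1)\to A^2(1)$. Lift this to a map $W\otimes\O\to A^2(1)$ on $\widetilde\PP_k$. Then
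$$
A^1(1)\oplus(W\otimes\O)\longrightarrow A^2(1)
$$
is onto in a neighbourhood $U_k$ of $\widetilde H_\alpha$. Its kernel $B_k$ is a vector bundle on $U_k$, with a section $(\sigma,0)$ cutting out $\widetilde H_\alpha$. In K-theory
\begin{equation}\label{Bk}
T_{\PP_k}-B_k=R\pi_*(\L_k-1)+\O^{e_k}.
\end{equation}

Now let $\mathcal A=\prod\PP_k\times S^{[\bn]}$ and apply Lemma \ref{bundle} on $\prod\widetilde\PP_k\times\widetilde{S^{[\bn]}}$. We find that $\widetilde P_{\ba,\bn}$ is the zero scheme of a section of the vector bundle
$$
\mathcal E=\bigoplus B_k\oplus\bigoplus V_i\qquad\text{on the smooth variety}\qquad U=\prod U_k\times\widetilde{S^{[\bn]}}.
$$
By \eqref{Tfix} and \eqref{Bk}, $T_{\mathcal A}-\mathcal E=T^{vir}+\O^e$. Segre classes commute with flat pullback, so $[P_{\ba,\bn}]^{(e')}$ pulls back to the part of $c(\mathcal E)\cap s(\widetilde P_{\ba,\bn},U)$ of dimension $\dim U-\rk\mathcal E+e'-e$.

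This total class is the pushforward of $c(\xi)\cap[\PP(C\oplus\O)]$, where $C$ is the normal cone and $\xi$ is the universal quotient bundle on $\PP(\mathcal E\oplus\O)$ \cite[proof of Proposition 6.1]{Ful}. Since $\rk\xi=\rk\mathcal E$, we get zero for $e'<e$. For $e'=e$ we get the localised Euler class of $\mathcal E$. In the same way the localised Euler class of $B_k$ is the pullback of $[H_{\alpha_k}]^{(e_k)}$. Intersecting first with the zero sections of the $B_k$ and then with those of the $V_i$ \cite[Theorem 6.5]{Ful} gives the formula.
\end{proof}

Taking $e_k=\rho(\alpha_k)$, we conclude that only additive decompositions contribute to $\PT_\beta$, and that each of these does so through $\prod[H_{\alpha_k}]^{red}$.\medskip

\noindent\textbf{Remark}. If $b_1(S)=0$ then $H_\alpha=|L|$ is a projective space. Write $h^i=h^i(L)$. From the definition, $[H_\alpha]^{red}$ is
$$
\binom{h^1-h^2}{h^1-h^2+p_g-\rho(\alpha)}
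$$
times the class of a linear subspace of dimension $\frac12\alpha.(\alpha-K)+\rho(\alpha)$.

\section{Calculation over the Hilbert schemes of points}\label{points}

For use in the next section we integrate over $S^{[\bn]}$ in a wider setting. Let $S$ be a smooth quasi-projective surface, possibly disconnected. Suppose a torus $T'$, possibly trivial, acts on $(S,N)$ with projective fixed locus in $S$. Cohomology is equivariant and pushforwards are defined by localisation. Let $B$ be a smooth projective variety with trivial action, and $\L_1,\ldots,\L_r$ any equivariant line bundles on $S\times B$. Put $x_k=c_1(\L_k)$ and $\nu=c_1(N)+t$. Let $y=z\gamma$, where $z$ is a formal variable and $\gamma$ an even cohomology class on $S$.

The formulae of Section \ref{vnb} define classes $V_i$ and $N^{vir}_\bn$ on $S^{[\bn]}\times B$. Expanding in powers of $t^{-1}$, set
$$
\mathsf Z=\sum_\bn q^{n_1+\cdots+n_r}\int_{S^{[\bn]}}\frac{\prod_ic_{n_i+n_{i+1}}(V_i)}{e(N_\bn^{vir})}\exp\pi_*\Big(y\sum_i[\cZ_i]\Big).
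$$

\begin{proposition}\label{exp}
There are universal forms $\phi_j$ as in Theorem \ref{1}, vanishing when all $x_k$ do, such that
$$
\mathsf Z=\exp\pi_*\Phi(qe^y),\qquad\Phi(q):=\sum_{j\ge1}(\nu+c_1)^{2-j}\phi_j(x_1,\ldots,x_r,0,\ldots;c_1,c_2).
$$
\end{proposition}

\begin{proof}
Call a class on $S^{[\bn]}\times S^m\times B$ tautological if it is a polynomial in the Chern characters of the $\I_i$ and of the diagonals $\O_\Delta$, and in $x_k,y,c_1,c_2,c_1(N)$, pulled back using any of the $m$ factors. The rank of each weight space of $N^{vir}_\bn$ is a universal linear function of $\bn$. So by Grothendieck-Riemann-Roch, each coefficient of $\mathsf Z$ in $q,z,t^{-1}$ is a sum of integrals of universal tautological classes over spaces $S^{[\bn]}\times S^m$.

We recall the recursion of \cite{EGL}. The proper map $S^{[n,n+1]}\to S^{[n+1]}$ has degree $n+1$. The two universal ideals on $S\times S^{[n,n+1]}$ differ by $\ell\otimes\O_\Delta$ for a line bundle $\ell$, and the proper map to $S^{[n]}\times S$ pushes $c_1(\ell)^k$ forward to $(-1)^kc_k(-\I)$. These facts hold equivariantly and do not involve $B$. They replace a tautological integral by a universal one with some $n_i$ lowered by 1 and $m$ raised by 1. We continue until $\bn=0$ and then integrate out the diagonals. Thus each coefficient of $\mathsf Z$, and so of $\log\mathsf Z$, is a universal polynomial in the classes
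$$
\kappa_f=\pi_*f,\qquad f\text{ a monomial in }x_k,\,y,\,c_1,\,c_2,\,c_1(N).
$$

Lemma \ref{bundle}, applied to an affine bundle over $(S^{[\bn]})^{T'}\times B$, shows that the Chern classes of $V_i$ vanish above its rank. So $\mathsf Z$ is multiplicative under disjoint unions of surfaces. Replacing $S$ by $a$ copies of itself multiplies both $\log\mathsf Z$ and every $\kappa_f$ by $a$. As this holds for all $a$, the value of $\log\mathsf Z$ is given by the linear part of the universal polynomials. That is, $\log\mathsf Z=\pi_*\Psi$ for a universal series $\Psi$ in $q,y,t^{-1}$, whose coefficients are polynomials in $x_k,c_1,c_2,c_1(N)$.

Now take $S=\C^2$, $B=pt$ and $\gamma=1$, with $T'$ acting by independent characters on the two coordinates, the $\L_k$ and $N$. Then $\Psi=c_2\log\mathsf Z$. From the definition of $\mathsf Z$, this depends on $(q,y)$ only through $qe^y$, and on $(t,c_1(N))$ only through $\nu$. It is homogeneous of degree 2, because $\sum(n_i+n_{i+1})=2\sum n_i-n_1$ and $\rk N^{vir}_\bn=-n_1$. So it can be expanded in the stated form.

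Finally put $x_r=0$. Then $V_r=\O^{[n_r]}$ has a nowhere zero invariant section, so only $n_r=0$ contributes and we recover the series for $r-1$. Hence the $\phi_j$ are compatible as $r$ varies, and vanish at $x=0$. In particular there is no $\phi_0$.
\end{proof}

Return to projective $S$ with $N=K_S$, so that $\nu+c_1=t$ and $\pi_*\phi_1=0$. By Proposition \ref{fix},
$$
\tau(\gamma)=\pi_*\big(\gamma\,c_1(\sF)\big)=\pi_*\Big(\gamma\sum kx_k\Big)
$$
is pulled back from $H_\ba$. Apply Proposition \ref{cycle}, then Proposition \ref{exp} with $B=\prod\PP_k$ and $y=0$. This proves Theorem \ref{1}.

\section{Calculation of the universal series}

Let $C$ be a smooth projective curve of genus $g$ with point class $\pt$, and let $Y$ be the total space of $N_1\oplus N_2$ over $C$, where $\deg N_i=k_i$. A 2-dimensional torus scales the summands with weights $t_1,t_2$. By homogeneity we may set $t_1=\ep$ and $t_2=1-\ep$. Let $\tau_1(\pt)$ be the pushdown along $Y$ of $\pt\cdot ch_3$ of the universal sheaf, and let $\mathsf Y_{d,l}$ be the degree $d$ stable pair series of $Y$ with insertion $\tau_1(\pt)^l$. We use two known facts.\smallskip

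$\bullet$ Every $\mathsf Y_{d,l}$ is the expansion of a rational function of $q$ and $\ep$ \cite{PP}.\smallskip

$\bullet$ For $Y=\PP^1\times\C^2$ the insertion $\tau_1(\pt)$ acts as the operator $\sM$, so that\footnote{In \cite{OP} this is proved for ideal sheaves. There the operator is $\sM$ plus a scalar independent of $d$, which disappears when the series with insertion $e^{z\tau_1(\pt)}$ is divided by its degree 0 counterpart. To pass to pairs, rotate $\PP^1$ with weight $s$ and lift $\pt$ to a fixed point. In both theories the insertion multiplies the term of the partition $\mu$ by $e^{ze_\mu}$, with $e_\mu$ as in \eqref{emu}, and replaces $q$ by $qe^{zs}$ in one of the two 1-leg vertices. The normalised DT vertex equals the stable pairs vertex \cite{KLT}, so \eqref{OP} follows on setting $s=0$.}
\begin{equation}\label{OP}
\mathsf Y_{d,l}=\frac{q^d}{d!\,(t_1t_2)^d}\sum_{|\mu|=d}w_\mu E_\mu^l.
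\end{equation}

\subsection*{Local curves as local surfaces}
Let $S$ be the total space of $N_1$, scaled by $T'=\C^*$, and let $N$ be the pullback of $N_2$. Then $X=Y$, and Proposition \ref{fix} applies to compactly supported pairs. The compact $T'$-fixed divisors are the multiples $mC$ of the zero section. They are reduced points of the fixed scheme, since $R\Gamma(\O_{mC}(mC))$ has weights $t_1,\ldots,mt_1$ only. So the fixed pairs of degree $d$ have $D_k=m_kC$ for a partition $\mu=(1^{m_1}2^{m_2}\ldots)$ of $d$.

For given $\mu$ and $\bn$ they form a subscheme of the smooth projective scheme $(S^{[\bn]})^{T'}$. By \eqref{Tfix} its virtual tangent class is $\sum(T_{S^{[n_i]}}-V_i)^{T'}$. By Lemma \ref{bundle} it is cut out, on an affine bundle, by a section of $\bigoplus V_i^{T'}$. As in Proposition \ref{cycle}, its virtual cycle therefore pushes forward to the Euler class of $\bigoplus V_i^{T'}$. Comparing the localisation formulae on $P_\chi(Y,d)$ and on $S^{[\bn]}$, we see that $\mu$ contributes
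$$
C_\mu\mathsf Z,\qquad C_\mu:=q^{\chi(\sF_0)}/e(R\Gamma\,\sT_0),
$$
where $\L_k=\O(m_kC)$. Here $C_\mu$ is a power of $q$ times a nonzero rational function of $\ep$.

By Grothendieck-Riemann-Roch for $S\subset Y$ and \eqref{F}, the insertion is
$$
\tau_1(\pt)=\pi_*\Big(\pt\big(ch_2(\sF)-\tfrac\nu2ch_1(\sF)\big)\Big)=e_\mu+\pi_*\Big(\pt\sum_i[\cZ_i]\Big),
$$
where
\begin{equation}\label{emu}
e_\mu=-\frac\ep2\sum_{k,l}\min(k,l)\,m_km_l-\frac{1-\ep}2\sum_kk^2m_k.
\end{equation}
Apply Proposition \ref{exp} with $y=z\pt$. Since $\pt^2=0$ we have $\Phi(qe^y)=\Phi+z\pt\,q\partial_q\Phi$. On $C$,
\begin{gather*}
x_k=m_k(\ep+k_1\pt),\qquad c_1=\ep+(k_1+2-2g)\pt,\\
c_2=(2-2g)\ep\,\pt,\qquad\nu+c_1=1+(k_1+k_2+2-2g)\pt.
\end{gather*}
Writing $\widetilde E_\mu:=e_\mu+\sum_j\ep^{j-1}q\partial_q\phi_j(\mm;1,0)$, we obtain
\begin{equation}\label{lc}
\mathsf Y_{d,l}=\sum_{|\mu|=d}C_\mu\exp\Big(\int_C\frac{\Phi(q)}{\ep+k_1\pt}\Big)\,\widetilde E_\mu^{\,l}.
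\end{equation}
As $\phi_1$ is a linear form in the $x_k$, the exponent lies in $q\Q[[q,\ep]]$. So \eqref{lc} holds in $\Q[[q,\ep]][q^{-1},\ep^{-1}]$, which we regard as a subring of the field $\Q((q))((\ep))$.

\subsection*{Matching the eigenvalues}
Take $Y=\PP^1\times\C^2$ and compare \eqref{OP} with \eqref{lc}. Sequences $(E^l)_{l\ge0}$ with distinct $E$ are linearly independent, and the coefficients in \eqref{lc} are nonzero. So if $\widetilde E_\mu$ differs from all the other $\widetilde E_{\mu'}$ with $|\mu'|=d$, it equals some $E_\lambda$ with $|\lambda|=d$.

At $\ep=0$ we have $\widetilde E_\mu=\sum m_k\widetilde\omega_k$ for universal series $\widetilde\omega_k=-k^2/2+O(q)$. Also $\omega_k=-k^2/2+O(q)$. Among partitions of $d$, only $(d)$ has $\sum k^2m_k=d^2$. Therefore $\widetilde E_{(d)}=E_{(d)}$, and $\widetilde\omega_d=\omega_d$ for every $d$. It follows that $\widetilde E_\mu\equiv E_\mu$ modulo $\ep$ for all $\mu$. The $\widetilde E_\mu$ are thus distinct, and $\widetilde E_\mu=E_\mu$. This is \eqref{E}, with $E_\mu|_{q=0}=e_\mu$.

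Now equate the coefficients of $E_\mu^l$. We have $\chi(\sF_0)=d$, and the integral in \eqref{lc} for $g=k_1=k_2=0$ is the exponent in \eqref{w}. This gives \eqref{w}.

A polynomial is determined by its values on vectors of nonnegative integers. So by homogeneity \eqref{E} determines $\phi_j(x;c_1,0)$, after which \eqref{w} determines $\partial_{c_2}\phi_j(x;c_1,0)$. This proves part (i) of Theorem \ref{2}.

\subsection*{The leading term}
Rescaling the $p_k$ makes both cubic terms of $\sM$ proportional to $\sqrt{\ep(1-\ep)}$. They have no diagonal entries, so second order perturbation theory gives the coefficient of $\ep$ in $E_\mu$. Put
$$
g_{ab}=\frac{ab(a+b)}{\omega_a+\omega_b-\omega_{a+b}}\,.
$$
For $a<b$, joining two parts $a,b$ and cutting them apart again contributes $-g_{ab}m_am_b(m_{a+b}+1)$. The opposite order contributes $g_{ab}m_{a+b}(m_a+1)(m_b+1)$. For $a=b$ the two contributions are $-\frac14g_{aa}m_a(m_a-1)(m_{2a}+1)$ and $\frac14g_{aa}m_{2a}(m_a+1)(m_a+2)$. The total is
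\begin{equation}\label{second}
-\frac14\sum_ag_{aa}m_a(m_a-1)-\sum_{a<b}g_{ab}m_am_b+\frac12\sum_{a,b}g_{ab}m_{a+b}(m_a+m_b+1).
\end{equation}
To integrate this, write $u=Q^a$, $v=Q^b$, $\delta=(u-1)(v-1)(uv-1)/uv$ and
$$
f=\big(b(u-1)+a(v^{-1}-1)\big)\big(b(u^{-1}-1)+a(v-1)\big)=ab\,Q^{-a-b}G_{ab}.
$$
Comparing coefficients of $a^2,ab,b^2$ shows that $\omega_a+\omega_b-\omega_{a+b}=-f/\delta$, while differentiation gives $q\partial_qf=ab(a+b)\delta$. Hence
$$
g_{ab}=a+b-q\partial_q\log G_{ab}.
$$
We have $G_{ab}|_{q=0}=1$ and $G_{aa}=(1-Q^a)^4$, and $\phi_2$ has no $c_2$ term because it vanishes at $x=0$. So \eqref{E} and \eqref{second} give part (ii).

\subsection*{The higher terms}
Take $g=1$ and $(k_1,k_2)=(1,-1)$ in \eqref{lc}. The left hand side is rational and the $E_\mu\in\Q(q)[[\ep]]$ are distinct. Inverting a Vandermonde matrix shows that
$$
\exp\Big(\sum_{j\ge2}(j-1)\ep^{j-2}\phi_j(\mm;1,0)\Big)\in\Q(q)[[\ep]].
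$$
Dividing by the value at $\ep=0$ and taking logarithms, $\phi_j(\mm;1,0)\in\Q(q)$ for $j\ge3$.

Conjugation by $p_k\mapsto-p_k$ takes $\sM(q)$ to $-\sM(q^{-1})$. So $E_\mu$ changes sign under $q\leftrightarrow q^{-1}$, while $w_\mu$ is invariant. Since $e_\mu$ is linear in $\ep$, it follows from \eqref{E} that for $j\ge3$ the values of $\phi_j(\mm;1,0)$ at $q$ and $q^{-1}$ differ by a constant. This constant is its own negative, so it is zero. The coefficient of $\ep^{j-2}$ in the logarithm of \eqref{w} then shows that
$$
\big((\partial_{c_1}+\partial_{c_2})\phi_j+(3-j)\phi_{j-1}\big)(\mm;1,0),\qquad j\ge3,
$$
is rational and invariant. Note that $\phi_2$ does not appear here. Interpolating in $\mm$ gives the first claim of (iii).

In Theorem \ref{1} the classes $\pi_*\phi_j$ with $j\ge3$ are nilpotent, so it remains to treat $q^{\chi_\ba}\exp\pi_*\phi_2$. Each $\alpha_a.(\alpha_a+K)$ is even. So by (ii), for some integer $\kappa$ the function $Q^\kappa\exp\pi_*\phi_2$ is a product of integer powers of the invariant functions $Q^{-a}(1-Q^a)^2$ and $Q^{-a-b}G_{ab}$. To find $\kappa$, put $g_{ab}=a+b$ in \eqref{second}, homogenise with $c_1$, and substitute $\alpha_k$ for $m_k$. But \eqref{second} at $q=0$ is the coefficient of $\ep$ in \eqref{emu}. Comparing with \eqref{chi} gives $\kappa=\chi_\ba$. This proves Theorem \ref{2}.\bigskip

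\noindent\textbf{Remarks}. We note two checks. The partitions $(1),(1^2),(1^3)$ give
$$
\phi_3(x_1,0,\ldots;c_1,c_2)=-\frac Q{(1-Q)^2}\big(x_1^3-c_1x_1^2+c_2x_1\big).
$$
Over a pencil the bracket integrates to $3\beta^2+2\beta.K+c_2(S)$, the classical number of nodal members. And if $\alpha_d$ is a $(-2)$-curve on a K3 surface and the other $\alpha_k$ vanish, then $1/e(N^{vir}_\ba)=(-1)^{d-1}/dt$. The summand is then $-Q^d/dt(1-Q^d)^2$, as the multiple cover formula predicts.

\section{Relation to topological invariants}

\subsection*{Large classes}
Normalise the Poincar\'e bundles to be trivial over a point of $S$. As in \cite[Section 4]{KT2},
$$
x_k=\alpha_k+\mathrm{id}_k+h_k,
$$
where $\mathrm{id}_k\in H^1(S)\otimes H^1(\Pic_{\alpha_k}(S))$ is the identity element and $h_k=c_1(\O(1))$ on $\PP_k$. Apply Grothendieck-Riemann-Roch to $N^{vir}_\ba$. Then the summand of $\ba$ in Theorem \ref{1} is determined by the cohomology ring, the classes $\alpha_k,K,\gamma_i$, and the Abel-Jacobi pushforwards
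\begin{equation}\label{AJ}
AJ_*\big(h_k^i\cap[H_{\alpha_k}]^{red}\big)\in H_*(\Pic_{\alpha_k}(S))=\Lambda^*H^1(S),\qquad i\ge0.
\end{equation}
It is linear in these pushforwards for each $k$. We can identify them in two cases.\smallskip

$\bullet$ The pushforwards formed with $[H_\alpha]^{(0)}$ are the Poincar\'e invariants of \cite{DKO}, which equal the Seiberg-Witten invariants \cite{CK}. Call $\alpha$ \emph{basic} if they are not all zero. By Proposition \ref{cycle} with $r=1$ and $\bn=0$, no positive integer is admissible for a basic class. In particular a basic class has $\rho(\alpha)=0$.\smallskip

$\bullet$ If $\alpha$ is large then $K-\alpha$ is not effective, so $H^2(L)=0$ for all $L\in\Pic_\alpha(S)$. Thus $p_g$ is admissible, and $[H_\alpha]^{red}=0$ unless $\rho(\alpha)=p_g$. In that case \eqref{AJ} is the Segre class $s_{i-\chi(L)+1}(R\pi_*\mathcal P)$ by \cite[Lemma 4.3]{KT2}, whether or not $H_\alpha$ is empty. Grothendieck-Riemann-Roch makes it a universal polynomial in $[\alpha],[K],[1]$.\smallskip

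Now assume $\rho(\beta)=p_g>0$. Suppose that an additive $\ba$ with a large entry $\alpha_d$ has nonzero summand. Then $\rho(\alpha_d)=p_g$. So every other $\alpha_k$ has $\rho(\alpha_k)=0$ and must be basic; in particular it is not large.

Conversely, suppose $\beta=\sum k\alpha_k$ in $H^2(S,\Z)$ with $\alpha_d$ large and the other $\alpha_k$ basic. Then $\alpha_d$ has type $(1,1)$ and $\cup\beta=d\,(\cup\alpha_d)$, so $\rho(\alpha_d)=p_g$. Either $\ba$ is an additive decomposition, or $H_{\alpha_d}$ is empty and the Segre classes above vanish. So $\PT^{top}_\beta$ is a sum over all such sequences. Both the index set and the summands depend only on the data in the first part of Theorem \ref{3}.

If $S$ is also minimal of general type, its basic classes are $0$ and $K$. Their virtual cycles have dimension zero and degrees $1$ and $(-1)^{\chi(\O_S)}$ \cite{DKO,CK}. So $\ba$ consists of an integer $d$, the finite set $\lambda=\{k\ne d:\alpha_k=K\}$, and a large solution of
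\begin{equation}\label{solve}
d\alpha_d=\beta-|\lambda|K,\qquad|\lambda|:=\sum_{k\in\lambda}k.
\end{equation}
For $k\ne d$ we may replace $x_k$ by $\alpha_k$. With point insertions the integrand is then a polynomial in $h_d$ and
$$
\pi_*(\alpha_d\,\mathrm{id}_d^2)=-2[\alpha_d],\qquad\pi_*(K\,\mathrm{id}_d^2)=-2[K],\qquad\pi_*(\mathrm{id}_d^4)=24[1].
$$
Its coefficients are universal functions of $d,\lambda,l,\alpha_d^2,\alpha_d.K,K^2,c_2(S)$. So the summand depends only on $d,\lambda,l$ and the numbers \eqref{nos} for $\alpha_d$. By \eqref{solve} these are determined by the numbers for $\beta$, and so is the condition $\alpha_d.K>K^2$. The solutions of \eqref{solve} are counted by \eqref{div}. This proves Theorem \ref{3}.\medskip

\noindent\textbf{Remark}. For an additive decomposition, counting dimensions gives $\ker(\cup\beta)=\bigcap_k\ker(\cup\alpha_k)$. If $A$ is ample, only finitely many effective classes are not large. So $\PT_\beta=\PT_\beta^{top}$ unless the tangent space $\ker(\cup\beta)$ to the Noether-Lefschetz locus of $\beta$ is one of finitely many subspaces of $H^1(T_S)$.

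\subsection*{A sextic surface}
Let $C\subset\PP^3$ be defined by the maximal minors of a general $3\times4$ matrix of linear forms. It is a smooth connected curve of degree 6 and genus 3, with resolution
$$
0\to\O(-4)^3\to\O(-3)^4\to I_C\to0.
$$
So $C$ lies on no quadric, $H^1(I_C(k))=0$ for all $k$, and $I_C(3)$ is globally generated. For a smooth connected space curve with $I_C(e-1)$ globally generated and $e\ge4$, the very general surface of degree $e$ containing it is smooth, with Picard group freely generated by the curve and the hyperplane class $A$; see \cite{Lo} and \cite[Theorem 1.1]{BN}. Let $S$ be such a sextic, and put $v=C-A$. Then
$$
K=2A,\quad p_g=10,\quad A^2=A.C=6,\quad C^2=-8,\quad v.A=0,\quad v^2=-14,
$$
and the classes of Theorem \ref{4} are $\beta_\pm=(2n+1)A\pm v$. They are large, so their line bundles have no $H^2$.

\begin{lemma}\label{rho}
We have $\rho(aA+bv)=10$ if $b\ne0$, and $\rho(aA)=0$.
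\end{lemma}

\begin{proof}
The class $K=2A$ is basic, so $\cup A=0$. It remains to show that $\cup C$ is onto. The composition $H^0(\O_S(6))\to H^1(T_S)\to H^1(\O_C(C))$ is restriction to $H^0(\O_C(6))$ followed by the coboundary of
$$
0\to\O_C(C)\to N_{C/\PP^3}\to\O_C(6)\to0.
$$
The restriction is onto because $H^1(I_C(6))=0$. The coboundary is onto because $N_{C/\PP^3}$ is a quotient of $\O_C(1)^4$, which has no $H^1$. Finally $H^2(\O_S(C))=H^0(2A-C)^*=0$, so the semiregularity map in \eqref{semi} is onto too.
\end{proof}

\begin{lemma}
Some orientation-preserving diffeomorphism of $S$ fixes $A$ and sends $v$ to $-v$.
\end{lemma}

\begin{proof}
The lattice $H^2(S,\Z)$ is even and unimodular of signature $(21,85)$. So it is $U^{21}\oplus E_8(-1)^8$, where $U$ is the hyperbolic plane. Primitive embeddings of a rank 2 even lattice into it are unique up to isometry \cite[Theorem I.2.9]{BHPV}. Applying this to $\Pic(S)=\Z A\oplus\Z v$, we may assume that $A$ lies in the first copy of $U$ and $v$ in the second.

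Consider the isometry which is $-1$ on the second and third copies of $U$ and the identity on their complement. It fixes $A$ and lies in the identity component of the real orthogonal group of $A^\perp$. By the theorem of Ebeling and Beauville \cite{Be}, the monodromy group of smooth sextic surfaces consists of the isometries which fix $A$ and have real spinor norm 1. So ours is induced by a diffeomorphism.
\end{proof}

The classes $\beta_\pm$ have the same numbers \eqref{nos}, and all the classes $\beta_\pm-jK$ are primitive. By Theorem \ref{3},
$$
\PT^{top}_{\beta_+}=\PT^{top}_{\beta_-}.
$$

Now consider an additive decomposition of $\beta_\pm$ with nonzero summand. By Lemma \ref{rho} exactly one entry $\alpha_d$ lies outside $\Z A$, and the coefficient of $v$ forces $d=1$. The other entries are basic. So $\alpha_k=K$ for $k$ in a set $\lambda\subset\{2,3,\ldots\}$, the remaining $\alpha_k$ with $k\ge2$ vanish, and
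$$
\alpha_1=(2n+1-2|\lambda|)A\pm v.
$$
If this is effective and not large then $0<\alpha_1.A\le12$, so $|\lambda|=n$.

For $\beta_-$ this leaves $\alpha_1=2A-C$, which is not effective. Hence $\PT^{low}_{\beta_-}=0$.

For $\beta_+$ it leaves $\alpha_1=C$. As $C^2<0$, the scheme $H_C$ is a reduced point. Its reduced virtual dimension is $\frac12C.(C-K)+10=0$, so $[H_C]^{red}$ is the class of that point. Thus $\prod[H_{\alpha_k}]^{red}$ is a zero-cycle of degree $\pm1$. By Theorem \ref{1}, each $\lambda$ with $|\lambda|=n$ contributes a nonzero rational multiple of $t^{-10}q^{\chi_\ba}(1+O(q))$. From \eqref{chi},
$$
\chi_\ba=-2-12n(n+1)-12\,\#\lambda+24\sum_{k,l\in\lambda,\ k<l}k(l-1).
$$
This has a unique minimum, at $\lambda=\{n\}$. So the coefficient of $q^{-14-12n(n+1)}$ in
$$
\PT_{\beta_+}-\PT_{\beta_-}=\PT^{low}_{\beta_+}
$$
is nonzero. This proves Theorem \ref{4}.\medskip

\noindent\textbf{Remark}. Cycles with $0<\rho(\alpha)<p_g$ are needed in Theorem \ref{1} even when $\beta$ satisfies \eqref{cup}. Let $\ell_1,\ell_2$ be skew lines on a smooth quintic. The argument of Lemma \ref{rho}, applied to $\ell_1\sqcup\ell_2$, gives $\rho(\ell_i)=2$ and $\rho(\ell_1+2\ell_2)=4=p_g$. So $(\ell_1,\ell_2,0,\ldots)$ is additive, and each $[H_{\ell_i}]^{red}$ is the class of a point.

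\end{document}
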